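# One reachability problem and one bit of memory for ω-regular control of Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the optimal probability of an ω-regular property over a controlled discrete-time Markov process with Borel state and action spaces. Without further assumptions, we reduce this problem to a single reachability problem, so that its value is the greatest fixpoint of one Bellman operator. For a given initial distribution, we prove that every policy is matched or outperformed by a deterministic one that uses only the current state, the state of the automaton, a clock and one bit. The same holds for every bounded utility that is measurable with respect to repeated reachability events. Such a policy can be made ε-optimal from almost every initial state, and an example shows that "almost" cannot be dropped.

## 1. Introduction

Controlled discrete-time Markov processes (cdt-MP) describe sequential decisions under stochastic uncertainty over general state spaces. Requirements on their trajectories are commonly written in linear temporal logic or, more generally, as ω-regular languages. Two questions then arise: which equation determines the optimal probability of meeting a requirement, and how much of the past does a good controller have to remember?

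Tkachev, Mereacre, Katoen and Abate [TMKA] composed the process with a deterministic automaton. This reduces properties given by finite automata to reachability, and properties given by deterministic Büchi automata to repeated reachability. For reachability they derived a dynamic programming (DP) equation and showed that Markov policies suffice. Their treatment of repeated reachability is partial, and it does not cover the Rabin conditions needed for general ω-regular properties. Majumdar, Mallik, Schmuck and Soudjani [MMSS] later gave lower bounds for parity conditions over continuous spaces. They recorded both the exact characterization of the value and the sufficient class of policies as open.

More is known for countable state spaces. Kiefer, Mayr, Shirmohammadi and Totzke proved that, for parity conditions, a clock and one bit suffice for ε-optimality from finitely many initial states. They also suffice for optimality where it is attainable [KMST20]. Neither resource can be omitted [KMST19].

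This paper answers both questions for the general model of [TMKA].

- Every ω-regular property reduces to reachability alone, which gives an exact DP characterization (Theorem 1).
- A clock and one bit suffice over arbitrary Borel spaces, with no loss of performance (Theorem 2). The result covers all bounded Borel functions of countably many repeated reachability events, so it goes beyond [KMST20] even for countable models.
- The policy in Theorem 2 has to depend on the initial distribution. Already for reachability in a compact continuous model, no analytically measurable policy with a clock and finite memory is ε-optimal from all states (Theorem 3).

Section 2 sets up the problem. Section 3 contains the reduction, Section 4 the result on memory, and Section 5 the counterexample. Section 6 concludes, and standard auxiliary facts are collected in the Appendix.

## 2. Models and problem formulation

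### 2.1. Model syntax and semantics

A *cdt-MP* is a tuple $\mathfrak D=(X,U,\mathbb K,\mathsf T)$. Here $X$ and $U$ are Borel spaces, the set $\mathbb K\subseteq X\times U$ of feasible pairs is analytic with non-empty sections $\mathbb K_x$, and $\mathsf T$ is a Borel stochastic kernel from $X\times U$ to $X$. We write
$$\mathsf T^uf(x)=\int f\,d\mathsf T(\cdot|x,u),\qquad \mathsf T^*f(x)=\sup_{u\in\mathbb K_x}\mathsf T^uf(x).$$
A *selector* is a universally measurable map $X\to U$ with graph in $\mathbb K$. We fix an analytically measurable selector $\kappa$ [BS, Proposition 7.49].

On the path space $H=(X\times U)^\omega$ we have the coordinates $x_n,u_n$, the histories $h_n=(x_0,u_0,\dots,x_n)$ and the shift $\theta$. A *policy* $\pi$ is a sequence of universally measurable kernels $\pi_n(\cdot|h_n)$ carried by $\mathbb K_{x_n}$. It is *Markov* if $\pi_n$ depends only on $x_n$. Together with an initial distribution $\alpha$, a policy induces a measure $\mathsf P^\pi_\alpha$ on $H$.

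These measures are called *strategic*. They are exactly the laws under which $(x_n,u_n)\in\mathbb K$ a.s. and $x_{n+1}$ has conditional law $\mathsf T(\cdot|x_n,u_n)$ given $(h_n,u_n)$. We may therefore use auxiliary memory when describing a policy.

Expectations are denoted by $\mathsf P[f]$, and $\mathsf P[f;E]=\mathsf P[f1_E]$. We put $\mathsf M^\pi(\alpha;f)=\mathsf P^\pi_\alpha[f]$, and write $\mathsf M^*$ and $\mathsf M_*$ for its supremum and infimum over $\pi$. States are identified with Dirac measures, and events with their indicators. The events $\square A$, $\lozenge A$, $\square\lozenge A$ and $\lozenge\square A$ say that $x_n\in A$ for all, some, infinitely many, and all but finitely many $n$, respectively.

### 2.2. Problem formulation

Every ω-regular language is accepted by a deterministic Rabin automaton. Composing a labelled cdt-MP with this automaton preserves optimal probabilities [TMKA, Theorem 1]. We assume that the composition has been performed, so that the state of the automaton is part of $x$. The event of interest is then
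$$\Phi=\bigcup_{i\in I}\Phi_i,\qquad \Phi_i=\square\lozenge F_i'\setminus\square\lozenge F_i'',\tag{2.1}$$
where $I=\{1,\dots,|I|\}$ and the sets $F_i',F_i''\subseteq X$ are Borel. Since ω-regular languages are closed under complement, it is enough to consider maximization.

Our result on memory applies to a much larger class of criteria.

**Definition 1.** A *recurrence utility* is a bounded function $J:H\to\mathbb R$ that is measurable with respect to the σ-algebra generated by the events $\square\lozenge A$, with $A\subseteq X$ Borel.

Examples are the indicators of Rabin, Streett, Muller and parity conditions, and of their countable unions and intersections. So are $\limsup c(x_n)$ and $\liminf c(x_n)$ for bounded Borel $c$. Every recurrence utility satisfies $J\circ\theta=J$.

**Definition 2.** A *one-bit policy* is a sequence of analytically measurable maps $\sigma_n:X\times\{0,1\}\to U\times\{0,1\}$ that choose feasible actions. It acts by $b_0=0$ and $(u_n,b_{n+1})=\sigma_n(x_n,b_n)$.

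Let $\mathfrak D^\flat$ be the cdt-MP on $Y=\mathbb N_0\times X\times\{0,1\}$ in which an action $(u,b')\in\mathbb K_x\times\{0,1\}$ leads from $(n,x,b)$ to $(n+1,x',b')$, with $x'\sim\mathsf T(\cdot|x,u)$. Its state process is denoted by $y_n$. One-bit policies are the analytically measurable selectors of $\mathfrak D^\flat$, run from $\alpha^\flat=\delta_0\otimes\alpha\otimes\delta_0$.

## 3. Reduction to reachability

### 3.1. Characterization

We let the controller announce when it will commit to a pair $i\in I$. After committing, it announces a deadline for each next visit to $F_i'$. The announcements are stored in $\Lambda=\{*\}\cup\big((\{0\}\cup I)\times\mathbb N_0\big)$, and the permitted successors of $m\in\Lambda$ at the state $x$ are
$$N(x,m)=\begin{cases}
\{0\}\times\mathbb N_0,& m=*,\\
\{(0,k-1)\},& m=(0,k),\ k\ge1,\\
I\times\mathbb N_0,& m=(0,0),\\
\{i\}\times\mathbb N_0,& m=(i,k),\ i\in I,\ x\in F_i'\setminus F_i'',\\
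\{(i,k-1)\},& m=(i,k),\ i\in I,\ k\ge1,\ x\notin F_i'\cup F_i'',\\
\emptyset,&\text{otherwise.}
\end{cases}$$
Let $B=\{(x,m):N(x,m)=\emptyset\}$. Define the cdt-MP $\mathfrak D^\sharp$ on $X\times\Lambda$ as follows. Its feasible actions are the pairs $(u,m')$ with $u\in\mathbb K_x$ and $m'\in N(x,m)$, except that $m'=m$ on $B$. Such an action leads to $(x',m')$, with $x'\sim\mathsf T(\cdot|x,u)$. The associated DP operator is
$$\mathsf Rf(x,m)=\sup_{m'\in N(x,m)}\mathsf T^*[f(\cdot,m')](x),\qquad \sup\emptyset:=0.$$

**Theorem 1.** *Let $V=1-\mathsf M_*(\cdot\,;\lozenge B)$, computed in $\mathfrak D^\sharp$.*

1. *$\mathsf M^*(x;\Phi)=V(x,*)$ for all $x\in X$.*
2. *$V$ is upper semianalytic and $V=\mathsf RV$. Every upper semianalytic $f:X\times\Lambda\to[0,1]$ with $f\le\mathsf Rf$ satisfies $f\le V$.*
3. *For each $\varepsilon>0$, some deterministic Markov policy of $\mathfrak D^\sharp$, started with $m=*$, is ε-optimal for $\Phi$ at every $x\in X$.*

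*Proof.* (1) A path that starts with $m=*$ and avoids $B$ commits to some $i\in I$ after finitely many steps. Afterwards it avoids $F_i''$. It visits $F_i'$ infinitely often, because the counter decreases between visits. Hence $V(x,*)\le\mathsf M^*(x;\Phi)$.

Conversely, let $\mathsf P$ be strategic from $x$ and let $\varepsilon>0$. On $\Phi$, let $\iota$ be the least $i$ for which $\Phi_i$ holds. Let $\iota_t$ be the least maximizer of $i\mapsto\mathsf P(\Phi,\iota=i\,|\,h_t)$. By Lévy's zero-one law, a.s. on $\Phi$ we have $\iota_t=\iota$ for all large $t$. We can thus choose $1\le t_0<t_1<\cdots$ such that, on $\Phi$ and outside a set of probability $\varepsilon$:

- $\iota_{t_0}=\iota$;
- $F_\iota''$ is not visited after $t_0$;
- $F_\iota'$ is visited in every interval $(t_l,t_{l+1}]$.

Keep the actions $u_n$ of $\mathsf P$, and set the counter to reach zero at time $t_0$. Then commit to $\iota_{t_0}$ and set the counter to reach zero at $t_1$. At each reset during $(t_l,t_{l+1}]$, set it to reach zero at $t_{l+2}$. This avoids $B$ with probability at least $\mathsf P(\Phi)-\varepsilon$.

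(2), (3) The function $V$ is the maximal probability of avoiding $B$. Its semianalyticity and the equation $V=\mathsf RV$ follow from Lemma A.1(1),(2); see also [TMKA, Theorem 3].

Let $f\le\mathsf Rf$, so that $f=0$ on $B$. At time $n$ use a selector that, outside $B$, attains $\mathsf Rf$ to within $\varepsilon2^{-n-1}$ [BS, Propositions 7.48, 7.50]. By induction, the expectation of $f(x_n,m_n)$ on the event that $B$ is avoided up to time $n$ is at least $f(x_0,m_0)-\varepsilon$. As $f\le1$, the set $B$ is avoided forever with probability at least $f(x_0,m_0)-\varepsilon$. This proves (2), and the choice $f=V$ proves (3). ∎

### 3.2. Comments on the reduction

Postponing the choice of an accepting pair is the idea behind limit-deterministic automata [CY]. Counters with arbitrary resets go back to the explicit schedulers of Apt and Olderog [AO]. For Büchi and co-Büchi conditions, other characterizations of the value are known from gambling theory [DMPS, MPS]. By Theorem 1(2), every subsolution of $\mathsf R$ certifies a lower bound, and the best certificate is exact. Complete certificates for uncontrolled chains are studied in [AGIR].

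The infinite choice of deadlines cannot be avoided. Let $X$ be the space of $\{0,1\}$-labelled infinite binary trees, let two actions move to the two subtrees, and let $F$ consist of the trees with root label $1$. Then $\mathsf M^*(\cdot\,;\square\lozenge F)$ is the indicator of the trees having a branch with infinitely many ones. This set is not Borel [K, Section 27.A]. In contrast, reachability values are Borel whenever $U$ is finite and $\mathbb K$ is Borel, and so are their iterated limits.

## 4. Repeated reachability and memory

The main result of the paper is the following.

**Theorem 2.** *Let $\mathfrak D$ be any cdt-MP, $J$ a recurrence utility and $\alpha$ an initial distribution.*

1. *For every $\varepsilon>0$ there is a one-bit policy $\sigma$ such that $\mathsf M^\sigma(x;J)\ge\mathsf M^*(x;J)-\varepsilon$ for α-almost every $x$.*
2. *For every policy $\pi$ there is a one-bit policy $\sigma$ such that $\mathsf M^\sigma(\alpha;J)\ge\mathsf M^\pi(\alpha;J)$. In particular, if some policy is optimal for $\alpha$, then so is a one-bit policy.*

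We first allow a small loss on average, and then improve the policy by fixing it on larger and larger sets.

### 4.1. Nearly optimal policies

A controller seems to need memory for the list of sets that it has decided to visit infinitely often. The next proof modifies a given policy so that this list can be read off the current state. The bit is then needed only to record whether one required visit has taken place.

**Proposition 1.** *Let $J$ be a recurrence utility and $\mathsf P$ a strategic measure with initial law $\alpha$. The supremum of $\mathsf M^\sigma(\alpha;J)$ over one-bit policies $\sigma$ is at least $\mathsf P[J]$.*

*Proof.* Fix $\varepsilon\in(0,1)$. By rescaling and uniform approximation, we may assume that $J$ takes finitely many values $1\ge a_1>\dots>a_r\ge0$.

*Step 1: digits.* There are Borel sets $A_j$, $j>r$, and a Borel function $\varphi$ with values in $\{a_1,\dots,a_r\}$ such that $J=\varphi(Z_{r+1},Z_{r+2},\dots)$, where $Z_j=1_{\square\lozenge A_j}$. For $j\le r$ put $Z_j=1\{J=a_j\}$. The sequence $Z=(Z_j)_{j\ge1}$ is shift-invariant and takes values in the Borel set
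$$\Gamma=\big\{z\in\{0,1\}^{\mathbb N}: z_j=1\{\varphi(z_{r+1},z_{r+2},\dots)=a_j\}\text{ for all }j\le r\big\}.$$
We have $J=a(Z)$, where $a(z)=\sum_{j\le r}a_jz_j$. Write $z|k$ for the first $k$ digits of $z$. Then
$$z,z'\in\Gamma,\quad z|k=z'|k,\quad z'_{k+1}=1\quad\Longrightarrow\quad a(z')\ge a(z).\tag{4.1}$$
Indeed, either the common prefix already determines $a$, or $k<r$ and $a(z')=a_{k+1}$ is the largest remaining value.

Choose a compact set $C\subseteq\Gamma$ with $\mathsf P(Z\in C)>1-\varepsilon$. For $k>r$ choose indices $j(k)\in(r,k]$ so that every $j>r$ occurs infinitely often.

*Step 2: reading the digits off the state.* We construct Borel maps $g_k:X\to\{0,1\}$, times $0=t_0<t_1<\cdots$, and strategic measures $\mathsf P_k$ with $\mathsf P_0=\mathsf P$. Put $\gamma_k=(g_1,\dots,g_k)$ and define the following events.

- $F_k$: we have $Z\in C$, and for all $n\ge0$ both $\gamma_k(x_n)=Z|k$ and $x_n\notin A_j$ for every $j\in(r,k]$ with $Z_j=0$.
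- $L_k$, for $k>r$: either $Z_{j(k)}=0$, or $A_{j(k)}$ is visited during $[t_k,t_{k+1})$. For $k\le r$ put $L_k=H$.
- $E_k=\bigcap_{l\le k}\theta^{-t_l}F_l\cap\bigcap_{l<k}L_l$.

We require that $h_{t_k}$ has the same law under $\mathsf P_{k+1}$ and $\mathsf P_k$, and that
$$\mathsf P_{k+1}[J;E_{k+1}]\ge\mathsf P_k[J;E_k]-\varepsilon2^{-k-1}.\tag{4.2}$$

Suppose that stage $k$ is complete. Let
$$\delta=\varepsilon2^{-k-1}/3,\qquad F=F_k\cap\{Z_{k+1}=1\},\qquad G=\{\mathsf M^*(\cdot\,;F)>1-\delta\},$$
and let $\tau$ be the first $n\ge t_k$ with $x_n\in G$. Define $\mathsf P_{k+1}$ by following $\mathsf P_k$ until $\tau$, and then switching to a policy that achieves $F$ with probability at least $1-2\delta$ from every state of $G$ (Lemma A.1). Let $g_{k+1}$ be a Borel map such that $g_{k+1}(x_n)=1_G(x_n)$ for all $n$, $\mathsf P_{k+1}$-a.s. Put
$$E'=E_k\cap\{g_{k+1}(x_n)\to Z_{k+1}\}.$$

The events $\theta^{-n}F$ increase with $n$. Hence $\mathsf M^*(x_n;F)\ge\mathsf P_{k+1}(\theta^{-t_k}F\,|\,h_n)$ a.s. for $n\ge t_k$, and Lévy's law gives
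$$x_n\in G\text{ for all large }n,\qquad\mathsf P_{k+1}\text{-a.s. on }E_k\cap\{Z_{k+1}=1\}.\tag{4.3}$$

Consider first $\{\tau=\infty\}$, where the two measures agree. By (4.3), $Z_{k+1}=0$ a.s. on $E_k\cap\{\tau=\infty\}$. On this event we also have $g_{k+1}(x_n)=0$ for $n\ge t_k$, so it is a.s. contained in $E'$.

Next, $E_k\cap\{\tau<\infty\}=D\cap\theta^{-\tau}F_k$ for an event $D\subseteq\{\tau<\infty\}$ determined by $h_\tau$. To obtain $D$, replace $Z|k$ by $\gamma_k(x_\tau)$ in the conditions that $E_k$ imposes before time $\tau$. For $x\in G$ let $\bar a(x)$ be the maximum of $a(z)$ over $z\in C$ with $z|k=\gamma_k(x)$. Then $J\le\bar a(x_\tau)$ on $\theta^{-\tau}F_k$, and by (4.1) equality holds on $\theta^{-\tau}F$. By (4.3), $D\cap\theta^{-\tau}F$ is $\mathsf P_{k+1}$-a.s. contained in $E'$. Therefore
$$\mathsf P_{k+1}[J;E',\tau<\infty]\ge(1-2\delta)\,\mathsf P_k[\bar a(x_\tau);D]\ge\mathsf P_k[J;E_k,\tau<\infty]-2\delta.$$

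Adding the two cases gives $\mathsf P_{k+1}[J;E']\ge\mathsf P_k[J;E_k]-2\delta$. Each path in $E'$ belongs to $E_{k+1}$ for all sufficiently large values of $t_{k+1}$. A large $t_{k+1}$ thus costs at most another $\delta$, which proves (4.2).

By Kolmogorov's theorem there is a strategic measure $\mathsf P_\infty$ that agrees with each $\mathsf P_k$ on $h_{t_k}$.

*Step 3: local tests.* Let $t_k\le n<t_{k+1}$. A path of $\mathfrak D^\flat$ *passes test $n$* if:

- (a) $\gamma_k(x_{n+1})=\gamma_k(x_n)$, and this word is a prefix of an element of $C$;
- (b) $x_n\notin A_j$ whenever $r<j\le k$ and $g_j(x_n)=0$;
- (c) when $k>r$, we have $b_{n+1}=1$ exactly if $x_n\in A_{j(k)}$, or $n>t_k$ and $b_n=1$;
- (d) when $k>r$, $n=t_{k+1}-1$ and $g_{j(k)}(x_n)=1$, we have $b_{n+1}=1$.

Each test involves only $y_n$ and $y_{n+1}$. Let $S_n$ be the event that all tests before $n$ are passed, and let $S=\bigcap_nS_n$.

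On $S$, condition (a) and the closedness of $C$ yield $z\in C$ with $\gamma_k(x_n)=z|k$ for all $k$ and all $n\ge t_k$. Let $j>r$. If $z_j=0$, then $A_j$ is visited finitely often by (b). If $z_j=1$, then it is visited infinitely often by (c) and (d). As $z,Z\in\Gamma$, we conclude that $Z=z$. Hence
$$J=a(\gamma_r(x_n))\quad\text{on }S,\text{ for all }n\ge t_r.\tag{4.4}$$

Lift $\mathsf P_\infty$ and the $\mathsf P_k$ to $\mathfrak D^\flat$ by updating the bit as in (c). For the lifted paths $E_k\subseteq S_{t_k}$. So (4.2) gives, for $k\ge r$,
$$\mathsf P_\infty[a(\gamma_r(x_{t_k}));S_{t_k}]\ge\mathsf P_k[J;E_k]\ge\mathsf P[J]-2\varepsilon.$$
By Lemma A.2(1), a single randomized Markov policy of $\mathfrak D^\flat$ gives the left-hand side the same value for every $k$. Letting $k\to\infty$ and using (4.4), its expected utility is at least $\mathsf P[J]-2\varepsilon$. Lemma A.2(2) turns it into a one-bit policy without loss. ∎

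### 4.2. Almost everywhere ε-optimal and optimal policies

From now on assume, without loss of generality, that $0\le J\le1$. Once a policy has been fixed on part of $Y$, the bit is no longer available there. We therefore count only those paths that eventually stay inside the fixed region, or eventually stay where both values of the bit are free.

A *partial selector* is a Borel map $\sigma$ assigning feasible actions of $\mathfrak D^\flat$ to the points of a Borel set $G\subseteq Y$. Let $\mathfrak D_\sigma$ be the cdt-MP obtained from $\mathfrak D^\flat$ by making $\sigma(y)$ the only feasible action at $y\in G$. Write $\bar y$ for $y$ with its bit flipped, and put
$$O=\{y:y\notin G,\ \bar y\notin G\},\qquad J_\sigma=J\cdot1_{\lozenge\square G\,\cup\,\lozenge\square O}.$$
Let $w_\sigma=\mathsf M^*(\cdot\,;J_\sigma)$, computed in $\mathfrak D_\sigma$. For $G=\emptyset$ we have $w_\sigma(n,x,b)=\mathsf M^*(x;J)$.

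**Lemma 1.** *For every partial selector $\sigma$ and $\eta\in(0,1)$ there is a partial selector $\sigma'$ extending $\sigma$ such that:*

1. *$w_{\sigma'}\ge w_\sigma-3\eta$ on $Y$;*
2. *$\alpha^\flat\big[(w_\sigma-\mathsf M^\psi(\cdot\,;J))^+\big]\le\eta$ for every selector $\psi$ of $\mathfrak D^\flat$ that extends $\sigma'$.*

*Proof.* Write $w=w_\sigma$ and $\delta=\eta^3/3$. We first find a selector $\rho$ of $\mathfrak D_\sigma$ such that $f=\mathsf M^\rho(\cdot\,;J_\sigma)$ satisfies
$$\alpha^\flat[w-f]\le\delta.\tag{4.5}$$
Choose a strategic measure $\mathsf Q$ of $\mathfrak D_\sigma$ from $\alpha^\flat$ and a time $t$ with
$$\mathsf Q[J;\theta^{-t}\square G]+\mathsf Q[J;\theta^{-t}\square O]>\alpha^\flat[w]-\delta/2.$$
Let $\nu$ be the law of $y_t$ under $\mathsf Q$. The first term depends only on $\nu$, because the actions on $G$ are fixed.

For the second term, note that membership in $O$ does not depend on the bit. Drop the bit from $\mathfrak D^\flat$ and make all states outside $O$ absorbing. In the resulting model, $J1_{\square O}$ is a.s. equal to the recurrence utility $J1_{\lozenge\square O}$. Proposition 1 gives a one-bit policy that, from the $(n,x)$-marginal of $\nu$, attains the second term to within $\delta/2$.

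On states with $n\ge t$, let $\rho$ equal this policy on $O$, treating the bit as $0$ at $n=t$. Let it equal $\sigma$ on $G$, and $(\kappa(x),0)$ elsewhere. This determines $f$ at time $t$, and $\nu[f]\ge\alpha^\flat[w]-\delta$. Now apply Lemma A.2 in $\mathfrak D_\sigma$ to $\mathsf Q$, with trivial tests and the function $f(y_t)$. It defines $\rho$ for $n<t$ so that $\alpha^\flat[f]\ge\nu[f]$. This proves (4.5).

Put
$$\Delta=w-f\ge0,\qquad p(y)=\mathsf P^\rho_y\big(\limsup\Delta(y_n)>\eta\big).$$
Under $\rho$, from any state, $\Delta(y_n)$ is a supermartingale by Lemma A.1(3). Moreover, $p(y_n)$ is a martingale converging to the indicator of the event that defines $p$.

Apply Lemma A.3 to the kernel $\mathsf P^\rho_y$ and the measure $\sum_n2^{-n-1}\mathsf P^\rho_{\alpha^\flat}(y_n\in\cdot)$. We obtain a Borel set $Y_0$ with $\alpha^\flat(Y_0)=1$ that is absorbing under $\rho$, and on which $\rho$, $\Delta$ and $p$ are Borel. Define
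$$G^+=\{y\in Y_0:\Delta(y)\le2\eta,\ p(y)\le\eta\},$$
and let $\sigma'$ be the restriction of $\rho$ to $G\cup G^+$.

(1) Under $\rho$, almost every path from $Y_0$ with $\limsup\Delta(y_n)\le\eta$ eventually stays in $G^+$. Hence
$$\mathsf M^\rho(y;J_{\sigma'})\ge f(y)-p(y)\ge w(y)-3\eta,\qquad y\in G^+.\tag{4.6}$$
Take any initial state and any policy of $\mathfrak D_\sigma$. Let $\tau$ be the first time at which $y_n\in G^+$, or $y_n\in O$ and $\bar y_n\in G^+$. Before $\tau$ the policy is feasible in $\mathfrak D_{\sigma'}$.

If $y_\tau\in G^+$, continue with $\rho$. Otherwise $y_\tau\notin G\cup G^+$, so we may play $\rho(\bar y_\tau)$ and then continue with $\rho$. In this second case $w(\bar y_\tau)=w(y_\tau)$, since in $\mathfrak D_\sigma$ the two states have the same actions and transitions. In both cases (4.6) shows that the new continuation earns at least $w(y_\tau)-3\eta$ for $J_{\sigma'}$. The old one earns at most $w(y_\tau)$ for $J_\sigma$.

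On $\{\tau=\infty\}$ we have $J_{\sigma'}\ge J_\sigma$. Indeed, on this event $y_n\in O$ implies that neither $y_n$ nor $\bar y_n$ lies in $G\cup G^+$. This proves (1).

(2) Run $\rho$ from $\alpha^\flat$. By (4.5) and the maximal inequality, $\Delta(y_n)$ ever exceeds $2\eta$ with probability at most $\delta/(2\eta)$. Likewise $\alpha^\flat[p]\le\delta/\eta$, so $p(y_n)$ ever exceeds $\eta$ with probability at most $\delta/\eta^2$. Thus $\mathsf P^\rho_{\alpha^\flat}(\square G^+)\ge1-2\delta/\eta^2$.

Since $\psi=\rho$ on $G^+$,
$$\mathsf M^\psi(y;J)\ge f(y)-\big(1-\mathsf P^\rho_y(\square G^+)\big).$$
The integral in (2) is therefore at most $\delta+2\delta/\eta^2\le\eta$. ∎

*Proof of Theorem 2.* Write $v=\mathsf M^*(\cdot\,;J)$.

(1) Let $\varepsilon<1$. Starting from the empty partial selector $\sigma^0$, apply Lemma 1 with $\eta_j=\varepsilon2^{-j}/3$ to obtain successive extensions $\sigma^j$, $j\ge1$. Then $w_{\sigma^j}(n,x,b)\ge v(x)-\varepsilon$ for all $j$. Let $\sigma$ be the union of the $\sigma^j$, extended by $(\kappa(x),0)$ elsewhere. It is a one-bit policy. By Lemma 1(2),
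$$\alpha\big[(v-\varepsilon-\mathsf M^\sigma(\cdot\,;J))^+\big]\le\eta_j\quad\text{for all }j,$$
which proves (1).

The construction gives more when $J=1_W$ and $v\equiv1$. Then $J_{\sigma^j}$ is the indicator of a shift-invariant event whose value is at least $1-\varepsilon$ everywhere. By Lemma A.1(4), $w_{\sigma^j}\equiv1$, and Lemma 1(2) yields
$$\mathsf M^*(\cdot\,;W)\equiv1\quad\Longrightarrow\quad\mathsf P^\sigma_\alpha(W)=1\text{ for some one-bit policy }\sigma.\tag{4.7}$$

(2) Let $\mathsf P=\mathsf P^\pi_\alpha$. If $\mathsf P[J]<\alpha[v]$, apply (1). Suppose then that $\mathsf P[J]=\alpha[v]$. By Lemma A.1, $\mathsf P[J|h_n]\le v(x_n)$ and $v(x_n)$ is a supermartingale. Comparing expectations gives $v(x_n)=\mathsf P[J|h_n]$ a.s., and hence
$$v(x_n)\to J,\qquad\mathsf T^{u_n}v(x_n)=v(x_n)\qquad\mathsf P\text{-a.s.}\tag{4.8}$$

Let $\mathsf Q=\sum_{n\ge0}2^{-n-1}\,\mathsf P\circ\theta^{-n}$, and let $\mu$ be its initial law. The measure $\mathsf Q$ is strategic. Its state marginals, as well as $\alpha$, are absolutely continuous with respect to $\mu$. Choose a bounded Borel function $\bar v$ equal to $v$ μ-a.e., so that (4.8) holds for $\bar v$ too.

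The event $W=\{\limsup\bar v(x_n)\le J\}$ has a recurrence utility as its indicator. By (4.8) there is a Borel set
$$\mathbb K_0\subseteq\{(x,u)\in\mathbb K:\mathsf T^u\bar v(x)=\bar v(x)\}$$
with $\mathsf Q(W\cap\mathbb K_0^\omega)=1$.

Disintegrate $\mathsf Q$ with respect to $x_0$. For μ-a.e. $x$, the conditional law $\mathsf Q_x$ is strategic, starts at $x$, and is carried by $W\cap\mathbb K_0^\omega$. By Lemma A.3 there is a Borel set $X'$ of such states with $\mu(X')=1$ and $\mathsf Q_x(\square X')=1$ for all $x\in X'$. Restrict $\mathfrak D$ to $X'$ and to the pairs $(x,u)\in\mathbb K_0$ with $\mathsf T(X'|x,u)=1$. Each $\mathsf Q_x$ with $x\in X'$ is strategic for the restricted model. So this model has a feasible action at every state, and $W$ has value $1$ everywhere in it.

Take $\sigma$ from (4.7) for the restricted model, and extend it by $\kappa$ outside $X'$. Under $\mathsf P^\sigma_\alpha$ the process $\bar v(x_n)$ is a bounded martingale whose limit is at most $J$. Therefore $\mathsf M^\sigma(\alpha;J)\ge\alpha[\bar v]=\mathsf P[J]$. ∎

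### 4.3. Comments on the memory of policies

The search for good Markov policies for such criteria goes back to Hill [H] and to Hill and Pestien [HP]. The use of one bit to record a visit within a time window comes from [KMST19]. Limsup and liminf criteria over countable models are treated in [MM22a].

Theorem 2 contains Theorems 1 and 2 of [KMST20]: take $\alpha$ to charge every relevant state. For countable $X$, part (1) gives a single policy that is ε-optimal from all states.

Several ingredients of the proof are classical. Matching marginals by a Markov policy is due to Derman and Strauch [DS]. Fixing a policy on growing regions is Ornstein's method [O]; see [S] for measurable problems and [KMST21] for tail objectives. The conditions (4.8) are the equalizing and thrifty conditions of Dubins and Savage [DuS]. What is specific here is Step 2 of Proposition 1 and the utility $J_\sigma$.

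The bit cannot be removed, and the clock cannot be replaced by finite memory, even for $J=1_{\square\lozenge F}$ with countable $X$ and randomized policies [KMST19].

Nor does Theorem 2 extend to all shift-invariant utilities, as a mimicry example in the style of [MM22b] shows. In round $k$, let the state display a uniform element of $\{1,\dots,k\}$ and then forget it, after which the controller must repeat it. The event that all but finitely many answers are correct has value $1$. With a clock and $L$ memory states, round $k$ is won with conditional probability at most $L/k$, so the event has probability $0$.

## 5. Case study: no finite memory works from every state

It is natural to ask whether the null set in Theorem 2(1) can be removed. The answer is negative, even for reachability.

Let $X$ be the compact space of infinite binary trees whose edges carry labels in $[0,1]$. Write a tree as $x=(p^0,x^0,p^1,x^1)$, where $p^u$ is the label of the edge from the root to the subtree $x^u$. Let $\mathbf 0$ and $\mathbf 1$ be the constant trees. Put $U=\{0,1\}$, $\mathbb K=X\times U$ and
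$$\mathsf T(\cdot|x,u)=p^u\delta_{\mathbf 1}+(1-p^u)\delta_{x^u}.$$
This kernel is weakly continuous, and $\mathbf 0,\mathbf 1$ are absorbing. The objective is $\lozenge\{\mathbf 0\}$, which a.s. coincides with $\square\lozenge\{\mathbf 0\}$.

A *policy with a clock and finite memory $M$* draws $(u_n,m_{n+1})$ from a kernel $\sigma_n(\cdot|x_n,m_n)$ on $U\times M$. We allow $m_0$ to depend on $x_0$. Only countably many states are reachable from any given state, so performance is defined even for non-measurable kernels.

**Theorem 3.** *Let $\varepsilon<1$. In this model, none of the following policies is ε-optimal for $\lozenge\{\mathbf 0\}$ at every state:*

1. *a randomized Markov policy, measurable or not;*
2. *a randomized policy with a clock and finite memory whose kernels are analytically measurable.*

*Proof.* Suppose that a policy with memory $M$ is ε-optimal everywhere. Let $e_t(x,m)$ be its probability of never reaching $\mathbf 0$ when run from time $t$, state $x$ and memory $m$. Let $X_1\ni\mathbf 0$ be the set of states with value $1$, and put
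$$s_t=\sup_{x\in X_1}\min_{m\in M}e_t(x,m).$$
Then $s_0\le\varepsilon$. If $x\in X_1$, the tree $(0,x,0,x)$ lies in $X_1$ and moves surely to $x$, so $s_t\ge s_{t+1}$. Let $s=\lim s_t<1$ and
$$c_t=\frac{s_t-s+2^{-t}}{1-s},$$
which decreases to $0$. Choose $z_t\in X_1$ with $\min_me_{t+1}(z_t,m)\ge s-2^{-t}$.

Given a sequence $\eta_t\in(0,1]$ tending to $0$, define the trees $\ell_t=(0,\ell_{t+1},\eta_t,z_t)$. They lie in $X_1$, because one may wait until $\eta_t$ is small. Run the policy from $(t,\ell_t,m)$, let $\zeta$ be the first time it uses action $1$, and set $\eta_\infty=1$. Conditioning on $\zeta$ gives
$$e_t(\ell_t,m)\ge s-2^{-t}+(1-s)\,\mathsf P_{t,m}[\eta_\zeta].$$
Hence, for every such sequence and every $t$,
$$\mathsf P_{t,m}[\eta_\zeta]\le c_t\quad\text{for some }m\in M.\tag{5.1}$$
For this $m$ we have in particular $\mathsf P_{t,m}(\zeta=\infty)\le c_t$.

(1) Here $|M|=1$. Take $\eta_t=\min(1,\sqrt{c_t})$. Let $q_t$ be the probability of action $1$ at $(t,\ell_t)$, and let $\lambda_t=\mathsf P_t[\eta_\zeta]\in(0,c_t]$. For large $t$ we have $\lambda_{t+1}\le\eta_t/2$ and $\sqrt{\lambda_t}\le\eta_t$, so
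$$\lambda_t-\lambda_{t+1}=q_t(\eta_t-\lambda_{t+1})\ge\tfrac12q_t\sqrt{\lambda_t}.$$
It follows that $q_t\le4(\sqrt{\lambda_t}-\sqrt{\lambda_{t+1}})$. Thus $\sum q_t<\infty$ and $\mathsf P_t(\zeta=\infty)\to1$, contradicting (5.1).

(2) Let $L=|M|$. For an infinite set $a=\{a_0<a_1<\cdots\}\subseteq\mathbb N$, call $[a_{k+L},a_{k+L+1})$ the $k$-th block. Put $\eta_t=\min(1,\sqrt{c_{a_k}})$ on the $k$-th block, and $\eta_t=1$ for $t<a_L$.

Let $\Theta(a)$ be the substochastic matrix whose $(m,m')$ entry is the probability of passing through block $0$ without using action $1$, from memory $m$ to memory $m'$. The tree $\ell_t$ depends on $\eta$ only through $\eta_t,\eta_{t+1},\dots$. So the corresponding matrix for block $k$ is
$$\Theta_k=\Theta(\{a_k,a_{k+1},\dots\}).$$

The maps $a\mapsto\ell_t$ are Borel, so $\Theta$ is analytically measurable. We use the Ramsey theorem of Silver and Ellentuck [E]. It states that every analytically measurable finite colouring of the infinite subsets of an infinite set $N\subseteq\mathbb N$ is constant on the infinite subsets of some infinite $N'\subseteq N$.

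The substochastic matrices form a compact set in the maximal row sum norm. We thus obtain infinite sets $N_0\supseteq N_1\supseteq\cdots$ such that $\Theta$ varies by at most $2^{-k}$ over the infinite subsets of $N_k$. Choose increasing $a_k\in N_k$. Then $\Theta_k$ converges to a matrix $\Theta_\infty$, and $\|\Theta_k-\Theta_\infty\|\le2^{-k}$.

Some $m$ satisfies (5.1) at $t=a_{k+L}$ for infinitely many $k$. For large such $k$ we have $\eta\ge\sqrt{c_t}$ on the blocks $k,\dots,k+L-1$. By (5.1), action $1$ is then used in these blocks with probability at most $\sqrt{c_t}$. In the limit, row $m$ of $\Theta_\infty^L$ sums to $1$.

Every memory state reachable from $m$ under $\Theta_\infty$ is reachable in fewer than $L$ steps, so its row in $\Theta_\infty$ sums to $1$. Hence row $m$ of every power of $\Theta_\infty$ sums to $1$. For the same $k$ and $t$ it follows that
$$\mathsf P_{t,m}(\zeta=\infty)\ge1-\sum_{l\ge k}\|\Theta_l-\Theta_\infty\|\ge1-2^{1-k},$$
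which contradicts (5.1) for large $k$. ∎

Building a new state from countably many unfavourable ones is in the spirit of the examples of Ornstein [O] and of Blackwell and Ramakrishnan [BR], which defeat stationary policies. Theorem 3 extends their conclusion to policies with a clock and finite memory. It also shows that the Markov policy in [TMKA, Proposition 2] must be allowed to depend on the initial state, as it does in the proof given there. With an unbounded counter, a policy that is ε-optimal everywhere does exist, by Theorem 1(3).

## 6. Conclusions

Over a general cdt-MP, every ω-regular control problem is equivalent to one reachability problem with a counter. Once the initial distribution is given, a clock and one bit suffice for every recurrence utility, both for optimality and for ε-optimality almost everywhere. For ε-optimality at all states, no finite memory suffices among analytically measurable policies.

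Two matters are not settled here. Theorem 1 is an exact characterization, and we do not claim a numerical scheme with error bounds. Theorem 3 does not cover policies that have at least two memory states and are universally, but not analytically, measurable.

## Appendix A. Auxiliary results

The following facts are standard and hold in any cdt-MP.

**Lemma A.1.** *Let $f$ be a bounded Borel function on $H$, and let $v=\mathsf M^*(\cdot\,;f)$.*

1. *$v$ is upper semianalytic. For each $\varepsilon>0$ some policy satisfies $\mathsf M^\pi(x;f)\ge v(x)-\varepsilon$ for all $x$. In particular, $\mathsf M^*(\alpha;f)=\alpha[v]$.*
2. *For a strategic $\mathsf P$ and a stopping time $\tau$, we have $\mathsf P[f\circ\theta^\tau|h_\tau]\le v(x_\tau)$ a.s. on $\{\tau<\infty\}$.*
3. *If $f\circ\theta=f$, then $\mathsf T^uv(x)\le v(x)$ on $\mathbb K$. Hence $v(x_n)$ is a supermartingale under every strategic measure.*
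4. *If $f=1_W$ is shift-invariant and $\inf v>0$, then $v\equiv1$.*

*Proof.* Part (1) is [Y, Theorem 3.3], applied to the criterion $\mathsf P\mapsto-\mathsf P[f]$. Part (2) holds because the conditional law of the shifted path is a.s. strategic from $x_\tau$. For (3), play $u$ and then the policy from (1).

For (4), let $c=\inf v$ and take a strategic $\mathsf P$ from $x$ with $\mathsf P(W)\ge v(x)-\eta$. By (2) and (3),
$$\mathsf P\big[\max(c,\mathsf P(W|h_n))\big]\le\mathsf P[v(x_n)]\le\mathsf P(W)+\eta.$$
Letting $n\to\infty$ gives $c\,(1-\mathsf P(W))\le\eta$. As $\eta>0$ is arbitrary, $v(x)=1$. ∎

**Lemma A.2.** *Let $\alpha$ be an initial distribution.*

1. *Let $\mathsf P$ be strategic from $\alpha$, and let $B_l\subseteq X\times U\times X$ be Borel sets (tests). Let $S_n$ be the event that $(x_l,u_l,x_{l+1})\in B_l$ for all $l<n$. Some Markov policy $\pi$ satisfies $\mathsf P^\pi_\alpha(S_n,x_n\in\cdot)=\mathsf P(S_n,x_n\in\cdot)$ for all $n$.*
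2. *For every Markov policy $\pi$ and bounded universally measurable $f$ on $H$, some deterministic, analytically measurable Markov policy $\sigma$ satisfies $\mathsf M^\sigma(\alpha;f)\ge\mathsf M^\pi(\alpha;f)$.*

*Proof.* (1) Let $\pi_n(\cdot|x)$ be a conditional law of $u_n$ given $x_n=x$ under the measure $\mathsf P(S_n\cap\cdot)$. On the null set where it is not carried by $\mathbb K_x$, replace it by $\delta_{\kappa(x)}$. The event $S_n$ is determined by $h_n$. Hence, under either measure, the law of $(x_n,u_n,x_{n+1})$ on $S_n$ is obtained from that of $x_n$ on $S_n$ by applying $\pi_n$ and $\mathsf T$. The claim follows by induction.

(2) By [Y, Theorem 3.2], $\mathsf P^\pi_\alpha$ is a mixture of measures induced from $\alpha$ by deterministic Markov policies. One of these gives $f$ at least the average expectation. Its $n$-th decision rule is Borel on a Borel set carrying the law of $x_n$. Replace the rule by $\kappa$ outside that set. ∎

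**Lemma A.3.** *Let $x\mapsto\mathsf Q_x$ be a universally measurable kernel from $X$ to $H$, and let $\mu$ be a probability measure on $X$. Suppose that under $\int\mathsf Q_x\,\mu(dx)$ the law of each $x_n$ is absolutely continuous with respect to $\mu$. Then every set of full μ-measure contains a Borel set $X'$ of full measure such that $\mathsf Q_x(\square X')=1$ for all $x\in X'$.*

*Proof.* Choose a Borel subset $X^0$ of full measure on which the kernel is Borel, and put $X^{j+1}=\{x\in X^j:\mathsf Q_x(\square X^j)=1\}$. By induction these sets are Borel and have full measure. Take $X'=\bigcap_jX^j$. ∎
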